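\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ent}{{\rm Ent}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\begin{document}
\title{The Schr\"odinger Problem and Feynman--Kac Kernels\\
for Nonstationary Relativistic Quantum Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garbaczewski, Klauder and Olkiewicz asked whether the Born densities of the
Hamiltonians $|\nabla|$ and $\sqrt{-\Delta+m^2}-m$ solve Schr\"odinger's
interpolation problem for a Feynman--Kac kernel of the corresponding L\'evy
noise. They concluded that this is possible only in stationary situations.

We prove that it is possible for every solution that evolves in the domain of
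the kinetic energy operator. The result holds in any dimension and with electric
and static magnetic fields. Nothing is assumed about nodes or about the rate of
decay. The Madelung phase is replaced by the solution of a nonlocal equation,
and an exact identity for the square of the generator shows that this new phase
is differentiable in time. This yields a real Feynman--Kac potential. The
resulting jump process is Markov, stays away from the nodes, and solves the
Schr\"odinger problem on every time interval. It is the unique process of least
relative entropy with the Born marginals.

We also determine what remains of the earlier negative conclusion: translation
invariant transition laws fail for every free wave packet, except for massless
one-dimensional packets that move in one direction.
\end{abstract}

\section{Wave functions and time adjoint pairs of real equations}

\subsection{The Gaussian pattern}

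Let $\psi=ae^{iS}$, $a>0$, be a smooth solution of
$i\partial_t\psi=(-\Delta+V)\psi$. The functions $\theta=ae^{S}$ and
$\theta_*=ae^{-S}$ have product $|\psi|^2$, and substitution gives
$$\partial_t\theta=(-\Delta+U)\theta,\qquad
\partial_t\theta_*=-(-\Delta+U)\theta_*,\qquad
U=2\frac{\Delta a}{a}-V. \eqno(1)$$
Under suitable conditions on $U$, the quantum evolution is therefore reproduced
by Brownian paths with the positive weight
$\theta_*(0,X_0)\exp(-\int_0^TU\,dt)\,\theta(T,X_T)$. This is the link, developed
by Zambrini and Nagasawa \cite{Z,N}, between the diffusions of stochastic
mechanics \cite{Ca} and an interpolation problem posed by Schr\"odinger
\cite{S,J}. In that problem one is given a positive kernel $k(s,x,t,y)$ and two
probability densities. One seeks $f,g\ge0$ such that $f(x)k(s,x,t,y)g(y)$ has
these densities as its marginals.

\subsection{The Schr\"odinger problem with relativistic noise}

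On $\R^d$, for $m\ge0$, put
$$\omega=\sqrt{-\Delta+m^2},\qquad H=\omega-m,\qquad
\omega_A=\sqrt{(-i\nabla-A)^2+m^2}.$$
The operator $-H$ generates a pure jump L\'evy process, which is the Cauchy
process if $m=0$. The quantum dynamics we study is
$$i\partial_t\psi=(\omega_A-m+V)\psi. \eqno(2)$$

Garbaczewski, Klauder and Olkiewicz \cite{GKO} tried to carry (1) over to (2).
They found that $ae^{\pm S}$ form a time adjoint pair only in the stationary
case. For one explicit wave packet they also showed that the translation
invariant candidate for a transition density is not a probability density. From
these two facts they inferred that the nonstationary dynamics is not Markov.

Neither fact excludes another factorization of $|\psi|^2$. Three questions
therefore remain.

(i) Is there a real function $U(t,x)$ such that $|\psi|^2=\theta\theta_*$, with
$\theta,\theta_*$ a time adjoint pair for $H+U$?

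(ii) Does the Feynman--Kac kernel of $H+U$ yield a Markov process with the
densities $|\psi|^2$ at all times, even when $\psi$ has nodes?

(iii) For which free wave packets can the transition laws be translation
invariant?

We answer (i) and (ii) affirmatively, and we answer (iii) completely.

{\bf Remark 1}: A Markov jump process for relativistic wave functions was
introduced by De Angelis \cite{DA}; see also \cite{DS} and the related jump
processes of \cite{NT}. Relative to the L\'evy measure, De Angelis' rate is
$$r(x,y)=\frac{a(y)}{a(x)}\,\bigl[1+\sin(S(y)-S(x))\bigr].$$
A rate of the form $\theta(y)/\theta(x)$ satisfies $r(x,y)r(y,x)=1$. For De
Angelis' rate this product is $\cos^2(S(y)-S(x))$, so his process does not
answer (i) or (ii) when a current is present.

Schr\"odinger interpolations with jumps have been constructed for a
{\it given} potential \cite{GO,PZ}, and the potential has been recovered from a
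{\it stationary} density \cite{G}. Here the potential is unknown and the density
moves.

{\bf Remark 2}: Formally, $U$ is the Lagrange multiplier for entropy
minimization when all time marginals are prescribed. For diffusions this problem
was studied by Cattiaux and L\'eonard \cite{CL}. For continuous paths, Baradat
and L\'eonard \cite{BL} showed that the density of the minimizer is the
exponential of an abstract additive functional. The multiplier in a related
Brownian problem is studied in \cite{B,Br}.

The difficulty in our problem is to show that the additive functional is the
time integral of a function. I know of no earlier result of this kind for the
nonstationary dynamics (2). It is the content of Section 3. The entropy duality
used in Section 4 follows \cite{DG,CL}.

\section{Which phase belongs in the Feynman--Kac factorization?}

\subsection{Jump kernels and the quantum current}

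Let $d\ge1$ and $T<\infty$. Let $A\in L^2_{loc}(\R^d;\R^d)$ be independent of
time, and let $V(t,x)$ be real and measurable. We assume that (2) holds almost
everywhere and that
$$\psi\in C([0,T];D(\omega_A))\cap C^1([0,T];L^2),\qquad \|\psi_t\|=1.
\eqno(3)$$
For $A=0$ the domain $D(\omega_A)$ is the Sobolev space $W^{1,2}$. By the
Kato--Rellich theorem, (3) holds for every normalized $\psi_0\in D(\omega_A)$ if
$V$ is static and $\omega_A$-bounded with relative bound less than $1$. Examples
are $V=0$, bounded $V$, and $V=-\kappa/|x|$ with $d=3$ and $|\kappa|<1/2$.

We write $a=|\psi|$, $\rho=a^2$ and $f_{xy}=f(y)-f(x)$. A dot is a time
derivative, and $\|\cdot\|$ is the norm of $L^2(dx)$. Double integrals without
differentials are over $dx\,dy$. Convergence in measure is always local. The
letter $c$ denotes finite constants, and $C_b^2$ consists of the $C^2$ functions
that are bounded together with their first two derivatives.

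The subordination formula reads
$$e^{-\eps\omega_A}=\eps\int_0^\infty
\frac{e^{-m^2s-\eps^2/4s}}{\sqrt{4\pi}\,s^{3/2}}\;e^{-s(-i\nabla-A)^2}\,ds.
\eqno(4)$$
The weight under the integral decreases with $\eps$. By the diamagnetic
inequality $|e^{-s(-i\nabla-A)^2}f|\le e^{s\Delta}|f|$ \cite{Si}, the operator
(4) has a Hermitian kernel $\eps\nu^A_\eps(x,y)$. Write $\nu_\eps(x-y)$ for the
case $A=0$. Then
$$|\nu^A_\eps|\le\nu_\eps,\qquad
|\nu^A_\eps-\nu^A_{\eps'}|\le\nu_\eps-\nu_{\eps'}\quad(0<\eps<\eps').
\eqno(5)$$
The function $\nu_\eps$ is bounded and has integral $e^{-\eps m}/\eps$. As
$\eps\downarrow0$ it increases to the L\'evy density $\nu$ of $H$, and
$\nu^A_\eps$ converges almost everywhere to a kernel $\nu^A$. The functions
$H_\eps f=-\int f_{xy}\nu_\eps\,dy$ converge to $Hf$, in $L^2$ if
$f\in W^{1,2}$ and uniformly if $f\in C_b^2$. Keeping only $1\le s\le2$ in (4),
we find $c_0>0$ such that
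$$\nu_\eps(x-y)\ge n(x)n(y)\quad(\eps\le1),\qquad n(x):=c_0e^{-|x|^2/2}.
\eqno(6)$$

With $q(x,y)=\overline{\psi(x)}\,\nu^A(x,y)\psi(y)$, define
$$\alpha=a(x)a(y)\nu,\qquad J=\Im q,\qquad
e=a_{xy}^2\,\nu+2(\alpha-\Re q). \eqno(7)$$
An index $\eps$ means that $\nu_\eps,\nu^A_\eps$ are used instead. Since
$|q|\le\alpha$, we have $J^2\le2\alpha(\alpha-\Re q)\le\alpha e$. By (5),
$e_\eps$ increases to $e$. Also
$\iint e_\eps\le2\eps^{-1}\langle\psi,(1-e^{-\eps\omega_A})\psi\rangle$.
Hence, with or without the index $\eps$,
$$\iint e\le2\langle\psi,\omega_A\psi\rangle,\qquad
|Js|\le\tfrac12\alpha(\cosh s-1)+e\quad(s\in\R). \eqno(8)$$

For real $\phi$ put $\cE(\phi)=\iint\alpha\,(\cosh\phi_{xy}-1)$. Equation (2)
gives $\dot\rho=2a\dot a=2\,\Im(\overline\psi\,\omega_A\psi)$. Approximate
$\omega_A$ by $(1-e^{-\eps\omega_A})/\eps$ and use (8) for dominated convergence.
This gives the continuity equation
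$$\int\phi\,\dot\rho\,dx=\iint J\,\phi_{xy}\qquad
\hbox{if }a\phi\in L^2\hbox{ and }\cE(\phi)<\infty. \eqno(9)$$

\subsection{The answer}

If $A=0$, the current is $J=\alpha\sin S_{xy}$. On the other hand, jumps at the
rate $\nu\,\theta(y)/\theta(x)$, with $\theta=ae^{\sigma}$, carry the current
$\alpha\sinh\sigma_{xy}$. The choice $\sigma=S$ matches the two only to first
order. But the two currents need only have the same divergence. We therefore
look for $\sigma$, defined on $\{a>0\}$, such that $\cE(\sigma)<\infty$ and
$$\iint\alpha\sinh\sigma_{xy}\;\phi_{xy}=\iint J\,\phi_{xy}\qquad
\hbox{for all bounded $\phi$ with }\cE(\phi)<\infty. \eqno(10)$$
This is the usual optimality condition for the $\cosh$ functional in the large
deviation theory of jump processes; see \cite{MPR}. On $\{a>0\}$ we set
$\theta=ae^\sigma$, $\theta_*=ae^{-\sigma}$ and
$$C(x)=\int a(y)(\cosh\sigma_{xy}-1)\,\nu(x-y)\,dy,\qquad
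U=\dot\sigma+\frac{C-Ha}{a}. \eqno(11)$$
All these functions are set to zero where $a=0$.

Let $R$ be the $\sigma$-finite law, on right continuous paths with left limits,
of the L\'evy process $X$ with generator $-H$ started from Lebesgue measure. The
measure $R_0=\rho_0(X_0)R$ is a probability. We write $\Ent$ for relative
entropy. The Feynman--Kac weight, with killing at the nodes, is
$$\Omega_{s,t}=\Bigl\{\mathop{\rm ess\,inf}_{s<r<t}a(r,X_r)>0\Bigr\},\qquad
M_{s,t}=1_{\Omega_{s,t}}\exp\Bigl(-\int_s^tU(r,X_r)\,dr\Bigr). \eqno(12)$$
The Feynman--Kac kernel $k(s,x,t,y)$ is the density of $(X_s,X_t)$ under
$M_{s,t}R$.

\medskip
{\bf Theorem 1}: {\it Assume (2) and (3).

(a) For every $t$, equation (10) has a solution, which is unique up to a
constant. Fix the constant by $\int an\sigma\,dx=0$. Then $\sigma$ has a time
derivative almost everywhere on $\{a>0\}$, and $U$ is a real function with
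$naU\in L^1([0,T]\times\R^d)$. Almost everywhere on $\{a>0\}$,
$$\partial_t\theta=(H+U)\theta,\qquad\partial_t\theta_*=-(H+U)\theta_*,\qquad
\theta\theta_*=|\psi|^2, \eqno(13)$$
where $H$ acts on $\theta$ and $\theta_*$ as the limit in measure of $H_\eps$.

(b) The measure
$$P=\theta_*(0,X_0)\,M_{0,T}\,\theta(T,X_T)\;R \eqno(14)$$
is a probability, and under $P$ the variable $X_t$ has density $|\psi_t|^2$ for
every $t$. The process is Markov. Its transition density and jump intensity are,
respectively,
$$k(s,x,t,y)\frac{\theta(t,y)}{\theta(s,x)}\qquad\hbox{and}\qquad
\frac{\theta(t,y)}{\theta(t,x)}\,\nu(y-x). \eqno(15)$$

(c) For all $s<t$, the kernel $k(s,x,t,y)$ is finite and positive for almost all
$(x,y)$ with $\psi_s(x)\psi_t(y)\ne0$. The Schr\"odinger problem for this kernel
and the densities $|\psi_s|^2,|\psi_t|^2$ is solved by $f=\theta_*(s,\cdot)$,
$g=\theta(t,\cdot)$. Off the nodes the solution is unique up to reciprocal
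constant factors.

(d) $\Ent(P|R_0)$ is finite, and $P$ is the unique minimizer of $\Ent(\cdot|R_0)$
among all path measures with the marginals $|\psi_t|^2$, $0\le t\le T$.}

\medskip
{\bf Remark 3}: The electromagnetic field enters only through $\psi$; the
reference noise is always the free one. For a stationary state
$\psi=ae^{-iEt}$ with $A=0$ we get $\sigma=0$ and $U=V-E$, the usual ground state
transformation. If $\psi$ is continuous and has no zeros, then $U$ is locally
integrable and no path is killed in (12).

\section{Construction of the potential}

\subsection{A problem with cutoffs}

In Sections 3.1--3.3 we fix a ball $D$ and $0<\eps\le1$. Here $\psi$ denotes
{\it any} $C^1$ curve in $L^\infty(D;\mathbb C^2)$ whose modulus $a$ is bounded
away from zero on $D$. It is extended by zero outside $D$ and need not solve any
equation. The quantities $\alpha,J,e,\cE,C$ are formed with $\nu_\eps$ and
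$\nu_\eps^A$, and products of two vectors are scalar products. We put
$\mu=\int an\,dx$ and define, on $L^2(D)$,
$$\Lambda=1_D\frac{1-e^{-\eps\omega}}{\eps}1_D,\qquad
\Lambda_A=1_D\frac{1-e^{-\eps\omega_A}}{\eps}1_D.$$
For real $\sigma\in L^\infty(D)$, split $e^{-\sigma}\Lambda e^\sigma=B+N$ into its
symmetric and antisymmetric parts:
$$Bv=\frac v\eps-\int_D\cosh\sigma_{xy}\,v(y)\,\nu_\eps\,dy,\qquad
Nv=-\int_D\sinh\sigma_{xy}\,v(y)\,\nu_\eps\,dy. \eqno(16)$$
Equation (10) becomes
$$a\,Na=\Im(\overline\psi\,\Lambda_A\psi). \eqno(17)$$

{\bf Lemma 1}: {\it Equation (17) has a unique solution with
$\int an\sigma\,dx=0$, and this solution is a $C^1$ curve in $L^\infty(D)$.
Suppose that $\|\psi\|$, $\|\dot\psi\|$, $\|\Lambda_A\psi\|$ and $1/\mu$ are at
most $c_1$. Then for every $F\in C_b^2(\R)$,
$$\|C\|+\|n\sigma\|\le c,\qquad\|\Lambda(aF(\sigma))\|\le c_F. \eqno(18)$$
For every measurable $E\subset D$ and every $\lambda\ge1$,
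$$\int_Ena|\dot\sigma|\,dx\le c\lambda\Bigl(\int_Ean\,dx\Bigr)^{1/2}
+c\,\bigl\|(|\dot\psi|-\lambda a)_+\bigr\|. \eqno(19)$$
The constants depend only on $c_1$, $n$ and, for $c_F$, on $F$.}

\medskip
The proof occupies the rest of Sections 3.1--3.3. The map $\sigma\mapsto aNa$ is
smooth from $L^\infty(D)$ modulo constants to the bounded functions of integral
zero. Its derivative sends $G$ to $ah$, where
$$h=[B,G]a=-\int_Da(y)\cosh\sigma_{xy}\;G_{xy}\,\nu_\eps\,dy. \eqno(20)$$
Let $h$ be bounded, with $\int ah=0$. By the Lax--Milgram lemma, (20) has a
unique solution $G\in L^2(D)$ with $\int anG=0$. The kernel in (20) is bounded
above and below, so the equation itself shows that $G$ is bounded.

Let $G^*$ be the essential supremum of $G$. By (6),
$$h(x)\ge n(x)\mu G^*-c_{\sigma,a,\eps}\,(G^*-G(x)).$$
Choose $x$ with $G(x)$ close to $G^*$, and repeat the argument for $-G$. We
obtain
$$\|G\|_\infty\le\mu^{-1}\|h/n\|_\infty. \eqno(21)$$
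This bound does not depend on $\sigma$. By Hadamard's theorem, a $C^1$ map of
Banach spaces whose derivative has a uniformly bounded inverse is a
diffeomorphism. The right side of (17) has integral zero, so (17) is uniquely
solvable. The implicit function theorem gives the $C^1$ dependence on $t$.

\subsection{An identity for the square of the generator}

The square of $\omega$ is again a Markov generator up to sign and a constant.
Our cutoff preserves the positivity behind this fact. Indeed,
$\nu_\eps*\nu_\eps=2\nu_{2\eps}/\eps$, and so $\Lambda^2=\eps^{-2}-K$, where $K$
has the kernel
$$K(x,y)=\frac2\eps(\nu_\eps-\nu_{2\eps})(x-y)
+\int_{D^c}\nu_\eps(x-w)\nu_\eps(w-y)\,dw\ \ge0. \eqno(22)$$
In the same way $\Lambda_A^2=\eps^{-2}-K^A$, and (5) gives $|K^A|\le K$.

For real $v$ we have
\begin{align*}
\|Bv\|^2-\|Nv\|^2&=\langle(B-N)v,(B+N)v\rangle
=\langle v,e^{-\sigma}\Lambda^2e^\sigma v\rangle\\
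&=\eps^{-2}\|v\|^2-\iint K\,v(x)v(y)\cosh\sigma_{xy}.
\end{align*}
Take $v=Ga$, with $G$ real and bounded, and subtract the result from
$\|\Lambda_A(G\psi)\|^2$. We obtain
$$\begin{gathered}
\|\Lambda_A(G\psi)\|^2+\|N(Ga)\|^2-\|B(Ga)\|^2=\iint G(x)G(y)\,\Gamma(x,y),\\
\Gamma=K\,a(x)a(y)\cosh\sigma_{xy}
-\Re\bigl[\overline{\psi(x)}K^A\psi(y)\bigr]\ \ge0.
\end{gathered} \eqno(23)$$
This is a nonlocal relative of Rellich's identity. It holds for every bounded
$\sigma$, and we use it three times.

First, $\sigma=0$ and $G=1$ give $\|\Lambda a\|\le\|\Lambda_A\psi\|$.

From now on $\sigma$ solves (17), so that $|Na|\le|\Lambda_A\psi|$. The second
use, with $G=1$, gives
$$\|Ba\|^2+\iint\Gamma\le2\|\Lambda_A\psi\|^2. \eqno(24)$$

Third, for general $G$, (23) and (24) give
$$\|\Lambda_A(G\psi)\|^2+\|N(Ga)\|^2\le\|B(Ga)\|^2
+2\|G\|_\infty^2\|\Lambda_A\psi\|^2.$$
Here $B(Ga)=h+G\,Ba$, with $h$ as in (20). Consequently the commutators
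$Y_1=[\Lambda_A,G]\psi$ and $Y_2=[N,G]a$ satisfy
$$\|Y_1\|,\ \|Y_2\|\ \le\ \|h\|+4\|G\|_\infty\|\Lambda_A\psi\|. \eqno(25)$$

We can now prove (18). Since $C=\Lambda a-Ba$, we have
$\|C\|\le3\|\Lambda_A\psi\|$. By (6), Jensen's inequality and the normalization,
$C\ge\mu\,n\,(\cosh\sigma-1)$. This bounds $\|n\sigma\|$. Finally, put
$$r_F(x,y)=F(\sigma)_{xy}-F'(\sigma(x))\sinh\sigma_{xy}. \eqno(26)$$
Taylor's formula and $|\sinh s-s|\le\cosh s-1$ give
$|r_F|\le c_F(\cosh\sigma_{xy}-1)$. The last bound in (18) then follows from
$$\Lambda(aF(\sigma))=F(\sigma)\Lambda a+F'(\sigma)Na
-\int_Da(y)r_F\,\nu_\eps\,dy.$$

\subsection{The time derivative of the phase}

We estimate $\dot\sigma$ by duality, in the manner of Stampacchia \cite{St}. By
(16), $\dot N=[B,\dot\sigma]$. Differentiate (17) in time, multiply by $G$ and
integrate. We have
$\langle Ga,[B,\dot\sigma]a\rangle=\langle h,a\dot\sigma\rangle$, the operator
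$N$ is antisymmetric, and $\Lambda_A$ is Hermitian. The result is therefore
$$\langle h,a\dot\sigma\rangle=\Im\langle Y_1,\dot\psi\rangle
+\langle Y_2,\dot a\rangle. \eqno(27)$$
No operator acts on $\dot\psi$ in this formula.

Put $g=1_E\,{\rm sgn}\,\dot\sigma$, $\gamma=\int_Ean$ and
$\bar g=\mu^{-1}\int gan$. Choose $G$ as the normalized solution of (20) for
$h=n(g-\bar g)$. Then $|h|\le2n$ and $\int a|h|\le2\gamma$. By (21) and (25),
$\|G\|_\infty+\|Y_1\|+\|Y_2\|\le c$. Moreover,
$$Q:=\iint\alpha\cosh\sigma_{xy}\,G_{xy}^2=2\langle Ga,h\rangle\le c\gamma.$$

We also need $L^1$ bounds on $aY_1$ and $aY_2$. Explicitly,
\begin{align*}
a(x)Y_2(x)&=-\int\alpha\sinh\sigma_{xy}\,G_{xy}\,dy,\\
a(x)Y_1(x)-\psi(x)h(x)&=-\int\bigl[a(x)\nu^A_\eps\psi(y)
-\psi(x)a(y)\nu_\eps\cosh\sigma_{xy}\bigr]G_{xy}\,dy.
\end{align*}
We use the following three facts:
$$|a(x)\nu^A_\eps\psi(y)-\psi(x)a(y)\nu_\eps|^2\le\alpha e,\qquad
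\sinh^2\le2\cosh\,(\cosh-1),$$
$$\cE(\sigma)=\langle a,C\rangle\le c.$$
Also $\iint e\le2\langle\psi,\Lambda_A\psi\rangle\le c$ and $\gamma\le c$. The
Cauchy--Schwarz inequality now gives
$$\int a(|Y_1|+|Y_2|)\,dx\le\int a|h|\,dx
+cQ^{1/2}\Bigl(\cE(\sigma)+\iint e\Bigr)^{1/2}\le c\sqrt\gamma. \eqno(28)$$

In (27), use $|\dot a|\le|\dot\psi|\le\lambda a+(|\dot\psi|-\lambda a)_+$. Apply
(28) to the first summand and the $L^2$ bounds to the second. This bounds
$|\langle h,a\dot\sigma\rangle|$ by the right side of (19). Finally,
$$\int_Ena|\dot\sigma|=\langle h,a\dot\sigma\rangle+\bar g\int an\dot\sigma.$$
Here $|\bar g|\le\gamma/\mu$, and the normalization gives
$|\int an\dot\sigma|=|\int\dot an\sigma|\le c$. This proves (19) and completes
the proof of Lemma 1. $\Box$

\subsection{Removing the cutoffs}

We return to the wave function of Theorem 1 and identify it with
$(\psi,0)\in\mathbb C^2$. Let $\eps_k\downarrow0$. Mollify $\psi$ in $x$, add a
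small positive constant as second component, and restrict to a large ball
$D_k\uparrow\R^d$. The trajectories of $\psi$ and $\dot\psi$ are compact in
$L^2$, so the resulting $\psi_k$ can be chosen with
$$\sup_t\|\psi_k-\psi\|\le\eps_k^2,\qquad
\sup_t\|\dot\psi_k-\dot\psi\|\le\eps_k.$$
Then $\|\Lambda_{A,k}\psi_k\|\le\|\omega_A\psi\|+\eps_k$. Also
$\min_t\int an\,dx>0$. Hence Lemma 1 applies for large $k$, with constants
independent of $k$ and $t$. Let $\sigma_k$ be its solution, extended by zero.

\subsubsection{Convergence at a fixed time}

Define
$$\cJ(\phi)=\iint\bigl[\alpha(\cosh\phi_{xy}-1)-J\phi_{xy}+e\bigr],$$
and let $\cJ_k$ be the same functional for $\psi_k$ and $\eps_k$. By (8), the
integrand lies between $\frac12\alpha(\cosh\phi_{xy}-1)$ and
$\frac32\alpha(\cosh\phi_{xy}-1)+2e$.

If $\phi$ is bounded and $\cE(\phi)<\infty$, then $\cJ_k(\phi)\to\cJ(\phi)$.
Indeed, replacing $\psi_k$ by $\psi$ costs $O(\|\psi_k-\psi\|/\eps_k)$, and then
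dominated convergence applies. Since $\sigma_k$ is a critical point of $\cJ_k$
and $\cosh''\ge1$,
$$\cJ_k(\phi)-\cJ_k(\sigma_k)\ge\tfrac12\iint\alpha_k\,(\phi-\sigma_k)_{xy}^2.
\eqno(29)$$

By (18), a subsequence of $n\sigma_k$ converges weakly in $L^2$ to some
$n\sigma$, and $\int an\sigma=0$. We use Ioffe's theorem \cite{I}. Let $f(p,s)\ge0$
be lower semicontinuous, and convex in $s$. On a finite measure space, if
$p_k\to p$ in measure and $s_k\to s$ weakly in $L^1$, then
$\int f(p,s)\le\liminf\int f(p_k,s_k)$.

Apply this on bounded sets, with $p=(\alpha,J,e)$ in the cone
$\{\alpha,e\ge0,\ J^2\le\alpha e\}$ and with $s=\sigma_{xy}$. We get
$$\cJ(\sigma)\le\liminf\cJ_k(\sigma_k)\le\cJ(\phi)$$
for every bounded $\phi$ with $\cE(\phi)<\infty$. By truncation, $\sigma$
minimizes $\cJ$ among all functions. In particular
$\cE(\sigma)\le2\iint e$.

For bounded $\phi$ and $|s|\le1$, the derivative in $s$ of the integrand of
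$\cJ(\sigma+s\phi)$ is dominated by
$c_\phi[\alpha(\cosh\sigma_{xy}-1)+\alpha\phi_{xy}^2+e]$. Differentiating at
$s=0$ gives (10). If $\sigma'$ is another solution, test the difference of the
two equations with $\tanh(\sigma-\sigma')$. The integrand is nonnegative, so
$\sigma-\sigma'$ is constant on $\{a>0\}$.

Let $\sigma^{(l)}$ be $\sigma$ truncated at $\pm l$. Take $\phi=\sigma^{(l)}$ in
(29), and let first $k\to\infty$ and then $l\to\infty$. By (6) and the
normalizations, $\sigma_k\to\sigma$ in measure on $\{a>0\}$. By uniqueness, this
holds for the whole sequence and for every $t$. We may therefore take $\sigma$
jointly measurable.

Next, test (10) with $\sigma^{(l)}$. By (8) and monotone convergence,
$$\sup_t\iint\alpha\,\sigma_{xy}\sinh\sigma_{xy}<\infty. \eqno(30)$$
Young's inequality $|p\sinh s|\le(s\sinh s-\cosh s+1)+(\cosh p-1)$ and truncation
now extend (10) to all $\phi$ with $\cE(\phi)<\infty$.

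Finally, (18) and Fatou's lemma give $\sup_t\|C\|<\infty$. We have
$a_kF(\sigma_k)\to aF(\sigma)$ in $L^2$. Testing (18) against $C_c^\infty$
functions therefore shows that $aF(\sigma)$ is bounded in $W^{1,2}$, uniformly in
$t$, for each $F\in C_b^2$. This includes $a$ itself.

\subsubsection{The derivative does not concentrate}

Put $z_k=a_k\dot\sigma_k$. Integrating (19) in time gives, for measurable
$E\subset[0,T]\times\R^d$,
$$\int_En|z_k|\le c\lambda\Bigl(\int_Ea_kn\Bigr)^{1/2}
+c\,\bigl\|(|\dot\psi_k|-\lambda a_k)_+\bigr\|_{L^2(dt\,dx)}.$$
As $k\to\infty$, $a_kn\to an$ in $L^1$, and the last norm converges to that of
$(|\dot\psi|-\lambda a)_+$. The latter tends to zero as $\lambda\to\infty$,
because $\dot\psi=0$ almost everywhere on $\{\psi=0\}$.

Thus the functions $nz_k$ are uniformly integrable and tight, and they tend to
zero in $L^1(\{a=0\})$. By the Dunford--Pettis theorem, a subsequence converges
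weakly in $L^1$ to some $nz$.

Also $\dot a_k\to\dot a$ in $L^2(dt\,dx)$, since the convergence holds in measure
and $|\dot a_k|\le|\dot\psi_k|$. We can therefore pass to the limit in the time
integral of $\partial_t(a_kF(\sigma_k))=\dot a_kF(\sigma_k)+z_kF'(\sigma_k)$.
For $v=aF(\sigma)$ and every $t$ we obtain
$$v_t=v_0+\int_0^t\dot v\,ds,\qquad\dot v=\dot aF(\sigma)+zF'(\sigma).
\eqno(31)$$
The choice $F=\tanh$ shows that $\dot\sigma$ exists and equals $z/a$ almost
everywhere on $\{a>0\}$. Hence $naU=n(z+C-Ha)$ is integrable there.

\subsubsection{The time adjoint pair}

Put $N_\eps a=-\int a(y)\sinh\sigma_{xy}\,\nu_\eps\,dy$. For $v=aF(\sigma)$ we
have, on $\{a>0\}$,
$$H_\eps v=F(\sigma)H_\eps a+F'(\sigma)N_\eps a-\int a(y)r_F\,\nu_\eps\,dy.$$
Since $v,a\in W^{1,2}$ and $C\in L^2$, every term except $F'(\sigma)N_\eps a$
converges in $L^2(\{a>0\})$. So this term converges too.

To identify its limit, let $\phi=\zeta F'(\sigma)$ with $\zeta\in C_c^\infty$. By
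(10) and (9),
$$\int\phi\,aN_\eps a\,dx=\tfrac12\iint\alpha_\eps\sinh\sigma_{xy}\,\phi_{xy}
\ \longrightarrow\ \int\phi\,a\dot a\,dx.$$
The limit is therefore $F'(\sigma)\dot a$, and on $\{a>0\}$
$$Hv=F(\sigma)Ha+F'(\sigma)\dot a-\int a(y)r_F\,\nu\,dy. \eqno(32)$$

With $F=\tanh$ we see that $N_\eps a\to\dot a$ in measure on $\{a>0\}$. Hence
$$H_\eps(ae^{\pm\sigma})\longrightarrow e^{\pm\sigma}(Ha-C\pm\dot a),\qquad
\partial_t(ae^{\pm\sigma})=e^{\pm\sigma}(\dot a\pm z).$$
Together with (11) this gives (13). Part (a) of Theorem 1 is proved.

\section{The process and its Feynman--Kac kernel}

The potential may be singular and of either sign, so (13) alone does not imply
that (14) has mass one. We first construct a process with the Born marginals and
then compute its density.

\subsection{An entropy identity}

Let $\Psi(p|p')=p\log(p/p')-p+p'$. It is convex in $p'$ and satisfies
$\Psi(p|p')\ge(\sqrt p-\sqrt{p'})^2$. Put
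$j(x,y)=a(x)a(y)e^{\sigma_{xy}}$. For $u(t,x)>0$ define
$$\cD(u)=\int_0^Tdt\iint\Psi\Bigl(j\,\Big|\,\rho(x)\frac{u(y)}{u(x)}\Bigr)\nu,
\qquad I=\cD(1),$$
$$\cA(u)=\int_0^Tdt\int\Bigl(\dot\rho\log u+\rho\frac{Hu}u\Bigr)dx.$$

The number $I$ is finite. To see this, write $s=\sigma_{xy}$ and
$\ell=(\log a)_{xy}$. After symmetrization in $x,y$, the integrand of $I$ is
$$\alpha\,[(s+\ell)\sinh s-\cosh s+\cosh\ell]\le2\alpha\,s\sinh s+a_{xy}^2\nu,$$
by Young's inequality. Where $a(x)a(y)=0$ it equals $a_{xy}^2\nu/2$. Now use (8)
and (30).

We use two kinds of functions $u$. Those of the first kind are bounded in
$C_b^2$ and bounded away from zero, uniformly in $t$. Those of the second kind
have the form $u=\delta+v$, where $\delta>0$, $a/c\le v\le ca$ and
$\sup_t\|v\|_{W^{1,2}}<\infty$. For both kinds,
$$\cA(u)=I-\cD(u). \eqno(33)$$

Indeed, $\phi=\log u$ satisfies $\cE(\phi)<\infty$ and $a\phi\in L^2$. For the
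second kind this follows from
$\alpha(\cosh\phi_{xy}-1)\le c^2v_{xy}^2\nu/2$ and the Sobolev embedding. By (9)
and (10),
$$\int\dot\rho\,\phi\,dx=\lim_{\eps\to0}\iint j\,\phi_{xy}\,\nu_\eps,$$
since the symmetric part of $j$ contributes nothing. Also
$$\int\rho\frac{Hu}{u}\,dx=\lim_{\eps\to0}\iint\rho(x)(1-e^{\phi_{xy}})\nu_\eps.$$
The sum of the two integrands is
$[\Psi(j|\rho(x))-\Psi(j|\rho(x)e^{\phi_{xy}})]\nu_\eps$. Monotone convergence
gives (33).

\subsection{A process with the Born marginals}

Take finitely many times $t_i\in(0,T]$ and functions $g_i\in C_c^\infty$. Put
$\Phi=\sum g_i(X_{t_i})$ and
$$u(t,x)=E\Bigl[\exp\sum_{t_i>t}g_i(X_{t_i})\,\Big|\,X_t=x\Bigr],$$
the expectation being for the L\'evy process. This $u$ is of the first kind. It
solves $\dot u=Hu$ between the $t_i$, and $\log u$ jumps by $-g_i$ at $t_i$.
Integrate the derivative of $\int\rho\log u\,dx$ over $[0,T]$, and use (33) and
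Jensen's inequality:
$$\sum\int g_i\rho_{t_i}\,dx=\cA(u)+\int\rho_0\log u_0\,dx
\le I+\log E_{R_0}e^\Phi.$$
By the Gibbs variational formula, this says that
$$\inf_{P}\Bigl[\Ent(P|R_0)-E_P\Phi+\sum\int g_i\rho_{t_i}\,dx\Bigr]\le I,$$
the infimum being over probability measures of finite entropy.

The bracket is affine in the finitely supported family $(g_t)$. It is convex in
the density of $P$, and its sublevel sets are weakly compact in $L^1(R_0)$. Under
these conditions the minimax theorem \cite[Ch.~6, Sec.~2]{AE} gives
$\min_P\sup_g=\sup_g\inf_P$. So a single $P$ makes the bracket at most $I$ for
all $g$.

Scaling $g$ shows that this $P$ has the marginals $\rho_t$ for $t>0$. By right
continuity the same is true at $t=0$. Taking $g=0$ gives $\Ent(P|R_0)\le I$.

\subsection{Identification of the density}

Paths are bounded, and $R$ has Lebesgue marginals. So if
$f\in L^1_{loc}([0,T]\times\R^d)$, then $\int_0^T|f(t,X_t)|dt<\infty$ almost
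everywhere. Convergence in $L^1_{loc}$ implies convergence of these path
integrals in $R_0$-probability. In particular, $\int_s^t|U|dr<\infty$ almost
everywhere on $\Omega_{s,t}$, so (12) is well defined.

Moreover, $r\mapsto a(r,X_r)$ is continuous in $L^2(R)$. Average it over short
intervals adjacent to $s$ and to $t$. This shows that $a(s,X_s)>0$ and
$a(t,X_t)>0$ almost everywhere on $\Omega_{s,t}$.

\subsubsection{Exponential supermartingales}

Call $u=\delta+v$ {\it admissible} if it is of the second kind and
$v_t=v_0+\int_0^t\dot v\,ds$, where $\dot v\in L^1+L^2$ and $a\dot v\in L^1$ on
$[0,T]\times\R^d$. Put
$$Z^u_t=\frac{u(t,X_t)}{u(0,X_0)}\exp\Bigl(-\int_0^tU_u(s,X_s)\,ds\Bigr),\qquad
U_u=\frac{\dot v-Hv}{u}. \eqno(34)$$
If $v$ is mollified in $x$, It\^o's formula shows that (34) is a bounded
$R_0$-martingale. As the mollification is removed, $U_u$ converges in
$L^1_{loc}$ and $Z_t^u$ converges in probability. By Fatou's lemma, $Z^u$ is a
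supermartingale.

Let $P=LR_0$ be {\it any} probability measure of finite entropy with the
marginals $\rho_t$. Each term of $\log Z^u_T$ is $P$-integrable, because
$\rho/u\le ca$. The product rule for $\rho\log u$ gives
$E_P\log Z_T^u=\cA(u)$. Since $E_{R_0}Z^u_T\le1$, identity (33) yields
$$E_{R_0}\bigl(\sqrt L-\sqrt{Z_T^u}\bigr)^2\le E_P\log\frac L{Z^u_T}
=\Ent(P|R_0)-I+\cD(u). \eqno(35)$$

\subsubsection{Approximating $\theta$ by admissible functions}

Choose bounded functions $\tau_l\in C^2(\R)$ with $0\le\tau_l'\le1$,
$|\tau_l''|\le1$, and $\tau_l(s)=s$ for $|s|\le l$. Let $\chi$ be smooth, with
values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$v_l=ae^{\tau_l(\sigma)},\qquad
v_{l,b}=a+\chi\Bigl(\frac{a+|x|}b\Bigr)(v_l-a),\qquad u=\delta+v_{l,b}.$$
By Section 3.4, $u$ is admissible. We let $b\to\infty$, then $\delta\to0$, then
$l\to\infty$.

As $b\to\infty$, dominated convergence gives $v_{l,b}\to v_l$ in
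$L^2(0,T;W^{1,2})$ and $\dot v_{l,b}\to\dot v_l$ in $L^1_{loc}$. So $Z_T^u$
converges in probability to the expression (34) for $\delta+v_l$. Also
$\cA(u)\to\cA(\delta+v_l)$, and hence $\cD(u)\to\cD(\delta+v_l)$ by (33).

For $u=\delta+v_l$, the ratio $u(y)/u(x)$ lies between $1$ and $v_l(y)/v_l(x)$.
Likewise $\tau_l(\sigma)_{xy}$ lies between $0$ and $\sigma_{xy}$. By convexity,
the integrand of $\cD(\delta+v_l)$ is at most
$$\Psi(j|\rho(x))\,\nu+\alpha\,\Psi(e^{\sigma_{xy}}|1). \eqno(36)$$
This is integrable, since $I<\infty$ and (30) holds. The integrand tends to zero
pointwise, including where $a(y)=0$. Hence $\cD(u)\to0$ in the iterated limit.

By (35), every $P$ with the Born marginals has $\Ent(P|R_0)\ge I$. If equality
holds, then $Z_T^u\to L$ in $L^1(R_0)$. The measure of Section 4.2 is therefore
the unique minimizer. From now on $P=LR_0$ denotes this measure.

By (31) and (32), on $\{a>0\}$,
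\begin{align*}
a\,\frac{\dot v_l-Hv_l}{v_l}={}&\dot a-Ha+\tau_l'(\sigma)(z-\dot a)\\
&+\int a(y)\bigl[e^{\tau_l(\sigma)_{xy}}-1
-\tau_l'(\sigma(x))\sinh\sigma_{xy}\bigr]\nu\,dy.
\end{align*}
The square bracket is bounded in modulus by $c(\cosh\sigma_{xy}-1)$, uniformly in
$l$, and it tends to $\cosh\sigma_{xy}-1$. So the right side tends to
$z-Ha+C=aU$. It is dominated by the locally integrable function
$c(|\dot a|+|Ha|+|z|+C)$.

On $\Omega_{0,T}$ the factor $1/a$ is essentially bounded along the path.
Dominated convergence in (34) therefore gives
$$L=\frac{\theta(T,X_T)}{\theta(0,X_0)}\,M_{0,T}\qquad
R_0\hbox{-almost surely on }\Omega_{0,T}.$$

\subsubsection{The nodes are avoided}

It remains to prove that $P(\Omega_{0,T})=1$. The function $u=\delta+a$ is
admissible. The bound (36) applies to it as well, so $\cD(u)\le c$ uniformly in
$\delta$.

For a finite set $\mathcal T$ of times and $\lambda>0$, let
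$W=\{\min_{\mathcal T}Z^u_t<e^{-\lambda}\}$. Optional stopping gives
$E_{R_0}[1_WZ^u_T]\le e^{-\lambda}$. By Jensen's inequality and (35),
$$\lambda P(W)\le E_P\log\frac L{Z^u_T}
+\log E_{R_0}\bigl[e^{\lambda1_W}Z_T^u\bigr]\le c+\log2.$$

Put
$$\xi=a(0,X_0)\exp\Bigl(-\int_0^T\frac{|\dot a-Ha|}{a}(t,X_t)\,dt\Bigr).$$
The integral has $P$-expectation $\int_0^T\!\int a|\dot a-Ha|\,dx\,dt<\infty$, so
$\xi>0$ almost surely. Outside $W$, (34) gives
$\delta+a(t,X_t)\ge e^{-\lambda}\xi$ for $t\in\mathcal T$. Letting $\delta\to0$,
we obtain
$$P\Bigl(\inf_{t\in\mathcal T}a(t,X_t)<e^{-\lambda}\xi\Bigr)
\le\frac{c+\log2}\lambda.$$
By monotone convergence this also holds for countable $\mathcal T$.

Take for $\mathcal T$ a sequence of independent uniform times, independent of
$X$. The infimum is then almost surely the essential infimum. Letting
$\lambda\to\infty$ gives $P(\Omega_{0,T})=1$.

Thus $L=0$ off $\Omega_{0,T}$, and $P$ is the measure (14). This proves part (d)
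and the first sentence of part (b).

\subsection{Transition densities, jumps and the Schr\"odinger system}

The preceding argument applies to any subinterval $[s,t]$, with the same $\sigma$
and $U$. So $\theta_*(s,x)k(s,x,t,y)\theta(t,y)$ has the marginals $\rho_s$ and
$\rho_t$. The kernel vanishes unless $a_s(x)a_t(y)>0$. It is therefore finite
almost everywhere, and almost everywhere
$$\begin{aligned}
\theta(s,x)&=\int k(s,x,t,y)\,\theta(t,y)\,dy,\\
\theta_*(t,y)&=\int\theta_*(s,x)\,k(s,x,t,y)\,dx.
\end{aligned} \eqno(37)$$

We have $M_{r,t}=M_{r,s}M_{s,t}$, and $R$ is Markov. Hence $k$ satisfies the
Chapman--Kolmogorov equation. Under $P$, the positions at times
$0=t_0<\dots<t_l=T$ have the joint density
$$\theta_*(0,x_0)\prod_ik(t_{i-1},x_{i-1},t_i,x_i)\;\theta(T,x_l).$$
With (37), this proves the Markov property and the first formula in (15).

The jumps of the L\'evy process form a Poisson point process. Mecke's formula
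\cite[Theorem 4.1]{LP} states that, for measurable $\Xi\ge0$,
$$E_R\sum_{t:\,X_t\ne X_{t-}}\Xi(t,X)
=\int_0^Tdt\int\nu(w)\,E_R\,\Xi(t,X+w1_{[t,T]})\,dw.$$
Let $\Phi\ge0$ be predictable and $f\ge0$ measurable. Insert the density (14),
split $M_{0,T}$ at $t$, and integrate out the future by (37). This gives
\begin{multline*}
E_P\sum_{t:\,X_t\ne X_{t-}}\Phi_tf(t,X_{t-},X_t)\\
=E_P\int_0^Tdt\;\Phi_t\int f(t,X_t,y)\frac{\theta(t,y)}{\theta(t,X_t)}\,
\nu(y-X_t)\,dy,
\end{multline*}
which is the second formula in (15).

To prove positivity, suppose that $k(s,\cdot,t,\cdot)=0$ on a set
$E\subset\{a_s>0\}\times\{a_t>0\}$. Apply Mecke's formula on $[s,t]$ to
$\Xi=1_E(X_s,X_t)M_{s,t}$, which vanishes almost everywhere:
$$\int_s^tdr\int_Edx\,dy\iint k(s,x,r,x')\,\nu(y'-x')\,k(r,y',t,y)\,dx'dy'=0.$$
Since $\nu>0$, (37) shows that for each $r$ the inner double integral is positive
almost everywhere on $E$. So $E$ is a null set.

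Uniqueness follows by a standard argument. Write any other solution of the
Schr\"odinger problem, off the nodes, as $f=\theta_*e^\beta$ and
$g=\theta e^{\beta'}$. Equality of the marginals gives
$$\iint[\tanh\beta(x)+\tanh\beta'(y)]\,[e^{\beta(x)+\beta'(y)}-1]\;
\theta_*(s,x)\,k\,\theta(t,y)=0.$$
Both brackets have the sign of $\beta(x)+\beta'(y)$. Since $k>0$, this sum
vanishes almost everywhere, so $\beta$ and $\beta'$ are opposite constants.
Theorem 1 is proved. $\Box$

\section{Free relativistic wave packets and the non-Markov argument}

The example of \cite[Sec.~3]{GKO} has $d=1$, $m=0$, $A=V=0$ and
$$\psi(t,x)=\sqrt{\frac2\pi}\;\frac{1+it}{(1+it)^2+x^2}.$$
It satisfies (3), is continuous, and has no zeros. By Theorem 1, its Born
densities belong to a Markov process whose kernel is an ordinary Feynman--Kac
kernel of the Cauchy process, with no killing.

The calculation in \cite{GKO} divides one characteristic function by another. It
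therefore tests only transition densities that depend on $y-x$. That restricted
conclusion is correct, and it holds much more generally.

\medskip
{\bf Theorem 2}: {\it Let $\psi_t=e^{-itH}\psi_0$, where $\psi_0\in L^2(\R^d)$ is
any normalized state, and let $t_0\ge0$. The following are equivalent.

(a) For all $t>s\ge t_0$ there is a probability measure $\pi_{s,t}$ with
$\rho_t=\rho_s*\pi_{s,t}$.

(b) $m=0$, $d=1$, and $\hat\psi_0$ is supported on one of the half-lines
$p\ge0$, $p\le0$.}

\medskip
In case (b), $\rho_t$ is a translate of $\rho_0$, so (a) holds.

Conversely, assume (a). Write $\omega(p)=\sqrt{p^2+m^2}$, and let $\varphi_t$ be
the characteristic function of $\rho_t$. As $t\to\infty$,
\begin{align*}
\varphi_t(\xi/t)&=\int\overline{\hat\psi_0(p+\xi/t)}\,\hat\psi_0(p)\,
e^{it[\omega(p+\xi/t)-\omega(p)]}\,dp\\
&\longrightarrow\ \varphi(\xi):=\int|\hat\psi_0(p)|^2e^{i\xi\cdot p/\omega(p)}\,dp.
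\end{align*}
Take $s=\kappa t$ with $0<\kappa<1$. The characteristic function of
$\pi_{\kappa t,t}$ at $\xi/t$ tends to $\varphi(\xi)/\varphi(\kappa\xi)$ near
$\xi=0$. The rescaled measures are therefore tight. A subsequence limit gives a
characteristic function $\varphi^{(\kappa)}$ with
$\varphi(\xi)=\varphi(\kappa\xi)\varphi^{(\kappa)}(\xi)$.

Thus the law of the velocity $p/\omega(p)$ is self-decomposable.
Self-decomposable laws are infinitely divisible, and an infinitely divisible law
with bounded support is a point mass \cite[Secs.~15 and 24]{Sa}. The velocity is
bounded by $1$, so it is constant almost everywhere on $\{\hat\psi_0\ne0\}$. Its
level sets have Lebesgue measure zero unless $m=0$ and $d=1$, in which case they
are the half-lines. This proves (b). $\Box$

\medskip
{\bf Remark 4}: In the free case, $e^{-imt}\psi_t$ is a positive frequency
solution of the Klein--Gordon equation, or of the wave equation if $m=0$.
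Theorem 1 thus applies to the Newton--Wigner density of every such state with
finite $\int\omega(p)^2|\hat\psi_0|^2dp$. The construction is made in one
inertial frame, and no Lorentz covariance of the paths is asserted.

{\bf Remark 5}: As in the Gaussian formula (1), the potential $U$ depends on the
state. We have not shown that $k$ is bounded or continuous; the uniqueness in
Theorem 1(c) was proved without these properties. The hypothesis (3) is used
essentially in (24) and (27). Whether a Feynman--Kac potential exists for all
states of merely finite energy, $\psi_0\in D(\omega_A^{1/2})$, is not decided
here.

\end{document}
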